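\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm,left=3cm,right=3cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}

\begin{document}

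\title{Dense orbits and a characterization of the Frobenius map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A dominant rational self-map $f$ of a variety $X$ over an algebraically closed field $K$ is said to have a dense orbit if there is a point $x\in X(K)$ whose iterates $f^m(x)$ are all defined and form a Zariski-dense subset of $X$. For example, the map $(x,y)\mapsto(x^2,y^3)$ has a dense orbit over $\overline{\Q}$. The map $(x,y)\mapsto(2x,2y)$ has none, because it preserves $x/y$. We call a non-constant rational function $\phi$ with $\phi\circ f=\phi$ a \emph{first integral} of $f$.

In characteristic zero, first integrals are expected to be the only obstruction. This is the Zariski dense orbit conjecture (see \cite{MS}, \cite{ABR}). It is known over uncountable fields, by Amerik and Campana \cite{AC} and, in any characteristic, by Bell, Ghioca and Reichstein \cite{BGR}.

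Over countable fields of characteristic $p$, two more obstructions appear. Over $\Fbar$ every orbit is finite. Next, let $X$ be defined over $\F_q$ and let $\Fr_q:X\to X$ be its \emph{Frobenius map}, which raises the coordinates to the $q$-th power. This map has no first integral, but every subvariety defined over $\Fbar$ is periodic. So it has no dense orbit over $K$ when $\trdeg_{\Fbar}K<\dim X$. Ghioca and Saleh (\cite{GS1}, \cite{GS2}) conjecture that nothing else can go wrong: if $K\ne\Fbar$, then at least one of the following holds.
\begin{itemize}
\item[(A)] $f$ has a dense orbit.
\item[(B)] $f$ has a first integral.
\item[(C)] There are a variety $Y$ defined over a finite field $\F_q$, with $\dim Y>\trdeg_{\Fbar}K$, and a dominant rational map $\tau:X\dashrightarrow Y$, such that $\tau\circ f^m=\Fr_q^r\circ\tau$ for some $m,r\geq1$.
\end{itemize}

They prove this for regular self-maps of tori, and more generally of split semiabelian varieties defined over $\Fbar$. Xie \cite{X} treats automorphisms of projective surfaces, as well as endomorphisms of smooth projective varieties whose first dynamical degree exceeds all the others.

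For arbitrary maps, the result closest to ours is Proposition 1.7 of \cite{X}. Suppose that $X$ has dimension $n$ and that $X$ and $f$ are defined over an algebraically closed subfield $k\subset K$. Xie shows that (A) or (B) holds if $\trdeg_kK\geq n$. In this range the generic point of $X$ is itself a $K$-point, and (C) cannot occur. In characteristic zero, $n-1$ transcendental elements are enough (see \cite{BGRS}). In characteristic $p$ they are not, as the Frobenius map shows.

Here we prove that the Frobenius map accounts for all the exceptions when $\trdeg_kK=n-1$. The generic points of divisors on $X$ are now available as $K$-points, and the problem is to find a divisor with an infinite orbit. We obtain the following characterization (Theorem \ref{th:frob}): \emph{if a dominant rational self-map of a variety of dimension at least two over $\Fbar$ has no prime divisor with a well-defined infinite orbit, then one of its iterates is the identity or a Frobenius map.} No separability or regularity is assumed.

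The natural tool is the theorem that a map with infinitely many totally invariant hypersurfaces has a first integral. This discrete version of Jouanolou's theorem \cite{J1} is due to Cantat \cite{C} and, for automorphisms, to Bell, Rogalski and Sierra \cite{BRS}. Bell, Moosa and Topaz \cite{BMT} discuss its separable case in characteristic $p$ and point out that it fails for the Frobenius map. We cannot apply it directly: our divisors are only preperiodic, and $f$ may be inseparable, with a ramification index that changes from one divisor to another.

We therefore work with the subvarieties through a single periodic point. For them, preperiodic implies periodic (Section \ref{periodic}). Comparing the genera of two such curves shows that $f$ is generically injective, and comparing three members of a pencil shows that the average ramification index is the same along all cycles of divisors (Section \ref{ramification}). The argument of Cantat then produces many solutions of an equation $\phi\circ f^a=\phi^Q$, and we check that $n$ of them are algebraically independent (Section \ref{invariant}). We return to orbits of points in Section \ref{dense}.

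The outcome is the theorem below. For maps defined over a finite field, it settles the Ghioca--Saleh conjecture, in every dimension, in the first range where (C) occurs. We do not prove the conjecture when $\trdeg_kK\leq n-2$.

\medskip

\noindent{\bf Theorem:} Let $k\subset K$ be algebraically closed fields of characteristic $p>0$, with $K\neq\Fbar$. Let $f$ be a dominant rational self-map of a variety $X$ of dimension $n\geq1$ over $k$, and suppose that $\trdeg_kK\geq n-1$. Then one of the following holds:
\begin{itemize}
\item[(a)] $f$ has a dense orbit over $K$;
\item[(b)] $f$ has a first integral;
\item[(c)] $k=\Fbar$, $\trdeg_kK=n-1$, and an iterate of $f$ is a Frobenius map.
\end{itemize}

\section{Subvarieties through a periodic point}\label{periodic}

A variety is an integral separated scheme of finite type over an algebraically closed field $k$ of characteristic $p$. Subvarieties are closed and irreducible. Throughout, $f:X\dashrightarrow X$ is dominant, $n=\dim X$ and $F=k(X)$.

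\begin{definition}
A non-empty smooth open subset $U\subset X$ is called good if $f$ is regular on $U$ and $f|_U$ is a composition of morphisms of varieties
$$U\longrightarrow U'\longrightarrow X,$$
where the first is a finite universal homeomorphism and the second is \'etale.

A prime divisor with generic point $\eta$ wanders in $U$ if the points $\eta,f(\eta),f^2(\eta),\dots$ all lie in $U$ and are pairwise distinct.
\end{definition}

Good subsets exist, since $F$ is a purely inseparable extension of a separable extension of $f^*F$. A non-empty open subset of a good subset is good. The map $f|_U$ is quasi-finite, so it preserves the dimension of subvarieties.

From now on and until Theorem \ref{th:frob}, we assume that $k=\Fbar$, that $n\geq2$ and that $X$ is normal and projective. We fix a good affine subset $U$.

We need the following result of Hrushovski \cite{H}; a geometric proof is given in \cite{V}, Theorem 0.1.

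\begin{theorem}[\textbf{Hrushovski}]
Let $Y$ and $X$ be varieties over $\Fbar$, with $X$ defined over $\F_q$, and let $c_1,c_2:Y\to X$ be dominant morphisms. For every sufficiently large $r$ there is a closed point $y\in Y$ with $c_2(y)=\Fr_q^r(c_1(y))$.
\end{theorem}

It provides periodic points in the way explained by Fakhruddin \cite{F} and used by Amerik \cite{A}.

\begin{corollary}
There is a periodic closed point $o$ of $f$ whose orbit is contained in $U$.
\end{corollary}

\begin{proof}
Choose $\F_q$ over which $X$, $U$ and $f$ are defined. The theorem, applied to the inclusion $U\subset X$ and to $f|_U$, gives $o\in U$ with $f(o)=\Fr_q^r(o)$. By induction $f^m(o)=\Fr_q^{rm}(o)\in U$ for all $m$. It remains to recall that every closed point is periodic under $\Fr_q$.
\end{proof}

Fix such a point $o$ and denote its orbit by $O$. If a subvariety $Z$ meets $O$, we write $f(Z)$ for the closure of $f(Z\cap U)$. This is a subvariety of the same dimension, and it meets $O$ again. So $Z$ can be iterated indefinitely, and its generic point never leaves $U$.

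The point of this choice is that $f$ is injective near $O$, in the following sense. Put
$$\widehat X=\coprod_{y\in O}\Spec\cO^h_{X,y},$$
where $\cO^h_{X,y}$ is the henselization of the local ring. This scheme is noetherian. The natural map $\pi:\widehat X\to X$ is flat with finite fibres, and its image consists of the generic points of the subvarieties meeting $O$. The map $f$ induces $\widehat f:\widehat X\to\widehat X$ with $\pi\circ\widehat f=f\circ\pi$.

\begin{lemma}
The map $\widehat f$ is a homeomorphism.
\end{lemma}

\begin{proof}
The set $O$ is permuted by $f$. Let $y\in O$ and let $y'$ be its image in $U'$. The \'etale map $U'\to X$ identifies $\cO^h_{U',y'}$ with $\cO^h_{X,f(y)}$. Since $U\to U'$ is finite and $y$ is the only point over $y'$, we have
$$\Spec\cO^h_{X,y}=U\times_{U'}\Spec\cO^h_{U',y'}.$$
So $\Spec\cO^h_{X,y}\to\Spec\cO^h_{X,f(y)}$ is a base change of a universal homeomorphism.
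\end{proof}

\begin{proposition}\label{prop:periodic}
If no prime divisor wanders in $U$, then every subvariety meeting $O$ is periodic.
\end{proposition}

\begin{proof}
First let $D$ be a prime divisor meeting $O$, with generic point $\eta$. By assumption the forward orbit $\Sigma$ of $\eta$ is finite. Then $\widehat f$ maps the finite set $\pi^{-1}(\Sigma)$ injectively into itself, so all points of this set are periodic. One of them lies over $\eta$. Hence $D$ is periodic.

Now let $Z\neq X$ be any subvariety meeting $O$. The local ring of $X$ at the generic point $\zeta$ of $Z$ is regular. A regular system of parameters gives prime divisors $D_1,\dots,D_c\supset Z$ such that $Z$ is a component of $T=D_1\cap\dots\cap D_c$. These divisors meet $O$, so they have a common period $P$. By flatness, $\pi^{-1}(D_i)$ is the closure of the fibre of $\pi$ over the generic point of $D_i$. This finite fibre is permuted by $\widehat f^P$. Therefore the homeomorphism $\widehat f^P$ maps each $\pi^{-1}(D_i)$, and hence $\pi^{-1}(T)$, onto itself. It permutes the finitely many generic points of $\pi^{-1}(T)$.

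Take such a generic point $\xi$ which specializes to a point over $\zeta$. Then $\pi(\xi)$ lies in $T$ and specializes to $\zeta$, so $\pi(\xi)=\zeta$. As $\xi$ is periodic, so is $Z$.
\end{proof}

\section{Separable degree and ramification}\label{ramification}

In this section and the next one, we suppose that no prime divisor wanders in $U$. Let $\cP$ be the set of prime divisors meeting $O$. By Proposition \ref{prop:periodic}, $f$ acts on $\cP$ as a permutation with finite cycles.

We recall Bertini's irreducibility theorem, which holds in any characteristic (\cite{J2}, Th\'eor\`emes 6.3 and 6.10): if a morphism from a variety to a projective space has an image of dimension at least two, then the preimage of a general hyperplane is irreducible. Here ``general'' means in a non-empty Zariski-open set, so such hyperplanes exist over $\Fbar$. We use it in the following form.

\begin{lemma}\label{lem:bertini}
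Consider a linear system with finite base locus on a variety $Y$. If the image of the associated rational map has dimension at least two, then the support of a general member is irreducible.
\end{lemma}

\begin{proof}
Apply the theorem outside the base locus. The components of a member have dimension $\dim Y-1\geq1$, so none of them is contained in the base locus.
\end{proof}

\begin{proposition}\label{prop:injective}
The extension $F/f^*F$ is purely inseparable, and $f|_U$ is injective.
\end{proposition}

\begin{proof}
Let $s$ be the separable degree of $f$. We are going to construct a curve through $o$ on which $f$ still has separable degree $s$ and whose image has genus at least three.

Put $U_1=U\cap f^{-1}(U)$; this open set contains $O$. There is a non-empty open subset $V\subset U$ all of whose closed points have exactly $s$ preimages in $U_1$. By Noether normalization, choose a finite surjective morphism $\rho:U\to\A^n$ with $\rho(f(o))=0$. Then $N=\rho(U\setminus V)$ is a proper closed subset of $\A^n$, and
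$$\theta=\rho\circ f:U_1\to\A^n$$
is quasi-finite, with $\theta(o)=0$.

We choose linear subspaces $\A^n=L_n\supset\dots\supset L_2\ni0$, with $\dim L_i=i$, such that $L_i\not\subset N$ and $\theta^{-1}(L_i)$ is irreducible of dimension $i$. Suppose that $L_i$ is chosen and $i\geq3$. The linear forms on $L_i$ define a linear system on $\theta^{-1}(L_i)_{\rm red}$. Its base locus $\theta^{-1}(0)$ is finite and its image has dimension $i-1\geq2$. By Lemma \ref{lem:bertini}, we can take for $L_{i-1}$ a general hyperplane of $L_i$ through $0$.

Apply the same lemma to the polynomials of degree at most four on $L_2$ which vanish at $0$. We get a curve $\Lambda\subset L_2$ through $0$, not contained in $N$, such that its projective closure is a smooth quartic and $\theta^{-1}(\Lambda)$ is an irreducible curve. Let $C$ be the closure of $\theta^{-1}(\Lambda)$ in $X$. It passes through $o$. Put $C'=f(C)$, and denote by $\gamma$ and $\gamma'$ the geometric genera of $C$ and $C'$.

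The curve $C'$ dominates $\Lambda$, so $\gamma'\geq3$. A general point of $C'$ lies in $V$, and its $s$ preimages in $U_1$ all belong to $C$. Thus $C\dashrightarrow C'$ has separable degree $s$. Purely inseparable maps preserve the geometric genus, so the Hurwitz formula gives
$$\gamma-1\geq s(\gamma'-1).$$
On the other hand, $C$ is periodic by Proposition \ref{prop:periodic}. Hence $C'$ dominates $C$, and $\gamma'\geq\gamma$. It follows that $s=1$.

The \'etale map $U'\to X$ is now birational, so it is an open immersion. This proves the second assertion.
\end{proof}

For $D\in\cP$, the ramification index $e(D)$ is the positive integer such that
$$\ord_D(f^*\phi)=e(D)\ord_{f(D)}(\phi)\qquad\text{for all }\phi\in F^*.$$
It is a power of $p$. Indeed, if $t$ is a uniformizer at $D$, then $t^{p^r}\in f^*F$ for some $r$, so $e(D)$ divides $p^r$. If $D$ has period $P$, set
$$\lambda(D)=\Big(\prod_{i=0}^{P-1}e\big(f^i(D)\big)\Big)^{1/P}.$$
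This number depends only on the cycle of $D$. When $f^m(D)=D$, the ramification index of $f^m$ along $D$ is $\lambda(D)^m$.

\begin{proposition}\label{prop:slope}
The number $\lambda(D)$ is the same for all $D\in\cP$.
\end{proposition}

\begin{proof}
Let $D$ and $D'$ belong to different cycles. Replacing them by their iterates, we may assume that both contain $o$. The ring $\cO_{X,o}$ is factorial, so they are given at $o$ by non-associated prime elements $\phi$ and $\phi'$. The sum $\phi+\phi'$ is non-zero and is not a unit. Let $D''\in\cP$ be the divisor defined by one of its prime factors. Note that $D''\neq D$, since $\phi$ does not divide $\phi'$.

Choose $m\geq1$ such that $h=f^m$ fixes $o$, $D$, $D'$ and $D''$. If $h^*\phi$ vanishes on a prime divisor through $o$, then $h$ maps this divisor onto $D$. As $h$ is injective on $\cP$, the divisor is $D$ itself. The same applies to $D'$. Therefore
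$$h^*\phi=u\,\phi^{A},\qquad h^*\phi'=u'\,(\phi')^{A'},$$
where $u,u'$ are units of $\cO_{X,o}$, $A=\lambda(D)^m$ and $A'=\lambda(D')^m$.

Since $h(D'')=D''$, both $\phi+\phi'$ and $h^*(\phi+\phi')$ vanish on $D''$. So in the local domain $\cO_{D'',o}$ we have
$$u\,\phi^{A}=-u'(-\phi)^{A'}.$$
In this domain $\phi$ is neither zero nor a unit. Hence $A=A'$.
\end{proof}

\section{Invariant divisors}\label{invariant}

Let $\lambda$ be the common value given by Proposition \ref{prop:slope}. Choose $a\geq1$ such that $Q=\lambda^a$ is a power of $p$; the case $Q=1$ is allowed. Put $g=f^a$ and consider the subfield
$$E=\{\phi\in F:\ g^*\phi=\phi^Q\}.$$
We want to show that $E$ is large.

Let $W$ be the set of points $x\in U$ such that $f(x),\dots,f^{a-1}(x)$ also lie in $U$. It is open and contains $O$. By Proposition \ref{prop:injective}, the map $g$ is regular and injective on $W$.

Take a cycle $D_0,\dots,D_{P-1}$ of $g$ in $\cP$, with $g(D_i)=D_{i+1}$ and indices modulo $P$. Let $e_i$ be the ramification index of $g$ along $D_i$. We have $e_0\cdots e_{P-1}=\lambda^{aP}=Q^P$. So there are positive integers $w_i$ with
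\begin{equation}\label{eq:weights}
e_iw_{i+1}=Qw_i\qquad\text{for all }i.
\end{equation}
To each cycle we attach one such divisor $\sum w_iD_i$. Different cycles have no common component, so these divisors form a basis of a free abelian group $\cD$.

\begin{lemma}\label{lem:unit}
If $\phi\in F^*$ and $\dv\phi\in\cD$, then $g^*\phi/\phi^Q$ is a unit on $W$.
\end{lemma}

\begin{proof}
Let $G$ be a prime divisor meeting $W$. We must check that $\ord_G(g^*\phi)=Q\ord_G(\phi)$. For $G\in\cP$ this is \eqref{eq:weights}. If $G\notin\cP$, then $g(G)$ is a prime divisor which is not in $\cP$ either, because $g$ permutes $\cP$ and is injective on $W$. In that case both orders vanish.
\end{proof}

The next step is the argument of \cite{C} and \cite{BRS}, applied to the equation $g^*\phi=\phi^Q$.

\begin{proposition}\label{prop:rank}
Let $\cD_E\subset\cD$ be the subgroup of those elements which are divisors of functions from $E$. Then $\cD/\cD_E$ has finite rank.
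\end{proposition}

\begin{proof}
The class group $\Cl(X)$ has finite rank. Indeed, by \cite{dJ} there is a generically finite surjective morphism $Y\to X$ with $Y$ smooth and projective. The push-forward $\Pic(Y)\otimes\Q\to\Cl(X)\otimes\Q$ is surjective. The N\'eron--Severi group of $Y$ is finitely generated, and $\Pic^0(Y)(\Fbar)$ is a torsion group.

So if $\cD_0\subset\cD$ is the subgroup of principal divisors, then $\cD/\cD_0$ has finite rank. By Lemma \ref{lem:unit}, there is a homomorphism
$$\cD_0\to\cO(W)^*/k^*,\qquad\dv\phi\mapsto g^*\phi/\phi^Q.$$
Its target is finitely generated, as it embeds in the group of divisors supported on $X\setminus W$. If $\dv\phi$ is in the kernel, then $g^*\phi=c\,\phi^Q$ with $c\in k^*$. The constant $c$ is a root of unity, so a positive power of $\phi$ lies in $E$. Thus every element of the kernel has a positive multiple in $\cD_E$.
\end{proof}

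\begin{proposition}\label{prop:trdeg}
The field $E$ contains $n$ elements which are algebraically independent over $k$.
\end{proposition}

\begin{proof}
Let $\phi_1,\dots,\phi_r$ be a maximal algebraically independent family in $E$, and suppose that $r<n$. Call a prime divisor \emph{horizontal} if the map $\Phi=(\phi_1,\dots,\phi_r):X\dashrightarrow\A^r$ is defined at its generic point and maps it dominantly to $\A^r$. The valuation of a horizontal divisor is trivial on $k(\phi_1,\dots,\phi_r)$. It is then trivial on $E$, whose elements are algebraic over this field. So no element of $\cD_E$ has a horizontal component.

It follows that the basis elements of $\cD$ which have a horizontal component are linearly independent modulo $\cD_E$. By Proposition \ref{prop:rank}, there are only finitely many horizontal divisors in $\cP$.

We now construct infinitely many. Choose a closed point $y\neq o$ at which $\Phi$ is regular and the fibre of $\Phi$ has dimension $n-r\geq1$. Embed $X$ in a projective space and consider the sections of $X$ by cubics through $o$ and $y$. This linear system has base locus $\{o,y\}$ and embeds its complement. By Lemma \ref{lem:bertini}, the support $D$ of a general member is a prime divisor, and $D\in\cP$. It contains no component through $y$ of the fibre of $\Phi$. So the fibre of $\Phi|_D$ has dimension $n-r-1$ at $y$, and $D$ is horizontal. Since the base locus is finite, $D$ can be chosen outside any given finite set of divisors. This is a contradiction.
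\end{proof}

We can now prove the characterization announced in the introduction.

\begin{theorem}\label{th:frob}
Let $X$ be a variety of dimension $n\geq2$ over $\Fbar$, let $f:X\dashrightarrow X$ be dominant, and let $U$ be a good open subset. If no prime divisor wanders in $U$, then an iterate of $f$ is the identity or a Frobenius map.
\end{theorem}

\begin{proof}
The hypothesis is preserved when we shrink $U$. The conclusion is birationally invariant, since a birational map is defined over some finite field. So we may assume that $X$ is normal and projective and that $U$ is affine, and use the preceding results. Take $\phi_1,\dots,\phi_n\in E$ as in Proposition \ref{prop:trdeg}. The field $F$ is a finite extension of $F_0=k(\phi_1,\dots,\phi_n)$.

If $Q=1$, then $g^*$ is an endomorphism of the field $F$ over $F_0$. Hence it is an automorphism of finite order.

If $Q>1$, choose $q=Q^m$ such that $X$, $g$ and the $\phi_i$ are defined over $\F_q$. Then $g$ commutes with $\Fr_q$, and
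$$(g^m)^*\phi_i=\phi_i^q=\Fr_q^*\phi_i.$$
So the $k$-linear endomorphisms $(g^m)^*$ and $\Fr_q^*$ of $F$ agree on $F_0$. The field $F$ is purely inseparable over the image of each of them, so they extend to commuting automorphisms of the perfect closure $F^{\rm perf}$. The automorphism $(\Fr_q^*)^{-1}(g^m)^*$ is trivial on $F_0^{\rm perf}$, over which $F^{\rm perf}=F\cdot F_0^{\rm perf}$ is finite. Therefore it has some finite order $l$, and $g^{ml}=\Fr_{q^l}$.
\end{proof}

\section{Dense orbits}\label{dense}

We return to an arbitrary algebraically closed field $k$ of characteristic $p$ and an arbitrary variety $X$ of dimension $n\geq1$. If $k$ is larger than $\Fbar$, the exception in Theorem \ref{th:frob} disappears.

\begin{proposition}\label{prop:other}
Suppose that $k\neq\Fbar$ and that no iterate of $f$ is the identity. Then for every good open subset $U$, some prime divisor wanders in $U$.
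\end{proposition}

\begin{proof}
Choose a subfield $L\subset k$, finitely generated over $\Fbar$ and different from it, over which $X$, $U$ and $f$ have models $X_L$, $U_L$ and $f_L$. Write $X_L$ as the generic fibre of a morphism $\mathcal X\to B$ of varieties over $\Fbar$. Then $\dim\mathcal X\geq2$, and $f_L$ defines a dominant rational self-map $\tilde f$ of $\mathcal X$ over $B$. No iterate of $\tilde f$ is the identity. No iterate is a Frobenius map either: $\tilde f$ preserves the functions on $B$, whereas a function preserved by $\Fr_q$ is a $q^j$-th power for every $j$, hence constant.

Take a good open subset $\mathcal U$ for $\tilde f$ with $\mathcal U\cap X_L\subset U_L$. By Theorem \ref{th:frob}, some prime divisor wanders in $\mathcal U$. Let $\eta$ be its generic point. All iterates of $\eta$ have the same image in $B$. This image is the generic point of $B$, since otherwise infinitely many prime divisors would lie in a proper closed subset of $\mathcal X$. So $\eta$ is the generic point of a divisor $D_L\subset X_L$, and its orbit is infinite and contained in $U_L$. Any irreducible component of $D_L\times_Lk$ then wanders in $U$.
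\end{proof}

To pass from divisors to $K$-points, we use the classical criterion for linear dependence by means of the Casorati determinant. We include the proof, since $f^*$ need not be surjective.

\begin{lemma}\label{lem:casorati}
Suppose that $f$ has no first integral. Let $U$ be a good affine subset, and let $\eta$ be a scheme point whose orbit is contained in $U$ and dense in $X$. Then for any extension $K$ of $k$, every point $x\in X(K)$ lying over $\eta$ has a Zariski-dense orbit in $X_K$.
\end{lemma}

\begin{proof}
Otherwise a non-zero element of $k[U]\otimes_kK$ vanishes on the orbit of $x$. Write it as $\sum_{i=1}^rc_i\phi_i$, where the $\phi_i\in k[U]$ are linearly independent over $k$ and the $c_i\in K$ are not all zero. Consider the vectors
$$R_j=\big((f^j)^*\phi_1,\dots,(f^j)^*\phi_r\big)\in F^r.$$
For every $m\geq0$, the function $\det(R_0,\dots,R_{r-1})$ is regular at $f^m(\eta)$. It vanishes there, since $\sum_ic_i\phi_i(f^{m+j}(x))=0$ for all $j$. These points are dense in $X$, so the determinant is zero.

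Let $j\leq r-1$ be the smallest index such that $R_j$ belongs to the $F$-span $V$ of $R_0,\dots,R_{j-1}$. Then $V$ is a proper subspace of $F^r$, it contains $R_0$, and it is stable under the coordinatewise action of $f^*$. Take the basis of $V$ in reduced row echelon form. A vector of $V$ is determined by its pivot coordinates, and those of the basis vectors equal $0$ or $1$. Hence $f^*$ fixes each basis vector. As $f$ has no first integral, these vectors lie in $k^r$. So $V$ is contained in a hyperplane defined over $k$, and $R_0\in V$ gives a $k$-linear relation among the $\phi_i$. This contradicts their choice.
\end{proof}

It remains to put the pieces together.

\begin{theorem}
Let $K\neq\Fbar$ be an algebraically closed extension of $k$ with $\trdeg_kK\geq n-1$, and suppose that $f$ has no first integral. Then $f$ has a dense orbit over $K$, unless $k=\Fbar$, $\trdeg_kK=n-1$ and an iterate of $f$ is a Frobenius map.
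\end{theorem}

\begin{proof}
Fix a good affine subset $U$. If $\trdeg_kK\geq n$, then $F$ embeds in $K$ over $k$, and we apply Lemma \ref{lem:casorati} to the generic point of $X$. This is the case treated in \cite{X}.

Now let $\trdeg_kK=n-1$, and assume that we are not in the excluded case. No iterate of $f$ is the identity, for otherwise $F$ would be finite over the subfield fixed by $f^*$. If $k\neq\Fbar$, Proposition \ref{prop:other} gives a prime divisor $D$ which wanders in $U$. If $k=\Fbar$, then $n\geq2$ because $K\neq k$, and Theorem \ref{th:frob} gives such a divisor.

The orbit of the generic point $\eta$ of $D$ consists of infinitely many points of codimension one, so it is dense in $X$. The field $k(D)$ has transcendence degree $n-1$ over $k$, so it embeds in $K$ over $k$. This defines a point $x\in X(K)$ over $\eta$, and its orbit is dense by Lemma \ref{lem:casorati}.
\end{proof}

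\begin{remark}
The bound $n-1$ cannot be lowered without allowing more exceptions. Let $n\geq3$, let $\ell\neq p$ be a prime, and consider the self-map
$$f(x_1,\dots,x_n)=(x_1^p,\dots,x_{n-1}^p,x_n^\ell)$$
of $\A^n$ over $\Fbar$. Pulling back multiplies the degree of a rational function in each variable by $p$ or by $\ell$, so $f$ has no first integral. Its separable degree is $\ell$, so no iterate is a Frobenius map. But if $\trdeg_{\Fbar}K=n-2$, the first $n-1$ coordinates of any $K$-point satisfy a polynomial equation over $\F_p$, and this equation holds along the whole orbit. This is alternative (C) with $\dim Y=n-1$.
\end{remark}

\end{document}
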